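\documentclass[11pt]{article}
\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}
\newcommand{\cov}[1][k]{\operatorname{cov}_{#1}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Optimal covers of square grids with multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many lines avoiding the origin does it take to cover all other points of $\{0,\dots,m\}^2$ at least $k$ times? We show that, once $m$ and $k$ both exceed an absolute constant, the answer is exactly
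\[ km+\min_{L\ge0}\sum_{t=0}^{k-1}\bigl|m-\floor{tL}\bigr|, \]
and that no real grid of the same dimensions with the origin in a corner can be covered with fewer lines. For all other values of $m$ and $k$, both statements hold up to an absolute additive constant. For large parameters this answers two questions of Bishnoi, Boyadzhiyska, Das and den Bakker. We also improve their lower bound for arbitrary square grids. The proofs combine incidence counts along lattice paths with a compactness argument and some geometry of numbers.
\end{abstract}

\section{Introduction}

Alon and F\"uredi~\cite{AF} proved that a family of hyperplanes missing exactly one point of a finite grid $S_1\times\dots\times S_d$ has at least $\sum_i(|S_i|-1)$ members. Their bound is attained for every grid. When the remaining points have to be covered several times, the answer starts to depend on the sets $S_i$ themselves, and it is hard to find even in the plane.

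\begin{mydef}
An $n\times n'$ \emph{grid} is a set $\Gamma=S_1\times S_2\subseteq\mathbb R^2$ with $|S_1|=n$, $|S_2|=n'$ and $0\in S_1\cap S_2$. It is a \emph{corner grid} if, after reflections in the axes, $\min S_1=\min S_2=0$. The \emph{standard grid} is $\Gamma_n=\{0,\dots,n-1\}^2$. A \emph{$k$-cover} of $\Gamma$ is a multiset of lines, none through the origin, such that every other point of $\Gamma$ lies on at least $k$ of them. The least size of a $k$-cover is $\cov(\Gamma)$. Throughout the paper, $m=n-1$.
\end{mydef}

For $n\times n$ grids, the polynomial method of Ball and Serra~\cite{BS} gives $\cov(\Gamma)\ge(k+1)m$. Following work on the hypercube by Clifton and Huang~\cite{CH} and by Sauermann and Wigderson~\cite{SW}, the planar problem was taken up by Bishnoi, Boyadzhiyska, Das and den Bakker~\cite{BBDD}. Using linear programming duality, they raised the lower bound to $(10-4\sqrt5+o(1))km$ for all square grids, and to $(4-2\sqrt2+o(1))km$ for corner grids. For the standard grid they showed that, as $n,k\to\infty$,
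\begin{equation}\label{eq:old}
(2-e^{-1/2}+o(1))km\le\cov(\Gamma_n)\le(\sqrt2+o(1))km .
\end{equation}
They asked for the true asymptotics, expecting the upper bound to be correct. They also asked whether $\Gamma_n$ minimises $\cov$ among $n\times n$ corner grids. Later papers treat triangular grids~\cite{BCH} and half-grids~\cite{BN}. Huang, Wang and Wang~\cite{HWW} improved the Ball--Serra bound for standard grids of dimension at least $k-1$, which in the plane gives $\cov[3](\Gamma_n)\ge4m+1$.

Our main result replaces~\eqref{eq:old} by an exact formula and shows that the standard grid is extremal. Define
\[ f(m,k)=km+\min_{L\ge0}\sum_{t=0}^{k-1}\bigl|m-\floor{tL}\bigr|, \]
where $L$ ranges over the nonnegative real numbers.

\begin{thm}\label{thm:main}
There is an absolute constant $n_0$ such that, for all $n,k\ge n_0$ and every $n\times n$ corner grid $\Gamma$,
\[ \cov(\Gamma)\ge\cov(\Gamma_n)=f(m,k). \]
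\end{thm}

No relation between $n$ and $k$ is assumed. The proof uses compactness and does not give a value for $n_0$. Our second result is explicit and holds for all parameters. Minimising over positive integers $q$ and $T$, let
\[ c_k=\min_q\Bigl(q+1+\frac{k(k-1)}{2q}\Bigr),\qquad \varphi_m=\min_T\Bigl(\frac{m(m+1)}T+\frac{T-1}2\Bigr). \]

\begin{thm}\label{thm:explicit}
Let $n,k\ge2$.
\begin{enumerate}
\item[(a)] Every $n\times n$ corner grid $\Gamma$ satisfies $\cov(\Gamma)\ge\max\{c_km,\ \varphi_mk\}$.
\item[(b)] We have $\cov(\Gamma_n)\le f(m,k)\le\min\{c_km+k,\ \varphi_mk+2m\}$.
\item[(c)] If a minimising $q$ divides $m$, then $\cov(\Gamma_n)=f(m,k)=c_km$. If a minimising $T$ divides $k$, then $\cov(\Gamma_n)=f(m,k)=\varphi_mk$.
\end{enumerate}
\end{thm}

Since $c_k=\sqrt2k+O(1)$, the constant $\sqrt2$ is a lower bound for all corner grids. The theorem also gives the asymptotics of $\cov(\Gamma_n)$ when either parameter is fixed. For instance, $c_3,\dots,c_7$ equal $\frac92,6,\frac{22}3,\frac{35}4,\frac{51}5$. These values exceed $\sqrt2k$, so they are out of reach of the linear programming relaxation. Applying Theorem~\ref{thm:explicit} when $\min\{n,k\}<n_0$, and Theorem~\ref{thm:main} otherwise, we obtain a statement for the whole range.

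\begin{cor}\label{cor:all}
There is an absolute constant $C$ such that, for all $n,k\ge2$ and every $n\times n$ corner grid $\Gamma$, we have $\cov(\Gamma)\ge f(m,k)-C$, while $\cov(\Gamma_n)\le f(m,k)$.
\end{cor}

It was shown in~\cite{BBDD} that the upper bound in~\eqref{eq:old} is asymptotically optimal among covers using only the slopes $0$, $\infty$ and $-1$. Under a weaker restriction, we get the exact bound for all parameters.

\begin{thm}\label{thm:negative}
For all $n,k\ge2$, a $k$-cover of an $n\times n$ grid in $[0,\infty)^2$ that has no line of positive slope has at least $f(m,k)$ lines.
\end{thm}

The same ideas apply to other grids. Part (a) below raises the general constant from $10-4\sqrt5\approx1.056$ to $4-2\sqrt2\approx1.172$. Part (b) answers the question from~\cite{BBDD} of when a standard rectangular grid attains the Ball--Serra bound.

\begin{thm}\label{thm:other}
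\begin{enumerate}
\item[(a)] Every $n\times n$ grid $\Gamma$ satisfies $\cov(\Gamma)\ge(4-2\sqrt2)kn-O(k)$.
\item[(b)] Let $\Gamma$ be an $(m+1)\times(m'+1)$ corner grid, where $m\ge m'\ge1$, and let $k\ge3$. Then $\cov(\Gamma)=km+m'$ if and only if $m\ge(k-1)m'$.
\end{enumerate}
\end{thm}

Section~\ref{sec:frame} describes the construction and our counting method, and proves Theorem~\ref{thm:negative}. Theorems~\ref{thm:explicit}, \ref{thm:main} and~\ref{thm:other} are proved in Sections~\ref{sec:explicit}, \ref{sec:large} and~\ref{sec:other}, which can be read independently of each other. Section~\ref{sec:conc} lists what remains open.

\section{The lattice path framework}\label{sec:frame}

The upper bounds come from the construction of~\cite{BBDD}, with its parameter allowed to be real. Write $z_+=\max\{z,0\}$. Given $\rho>0$, take $\ceil{\rho i}$ copies of the lines $x=i$ and $y=i$ for $1\le i\le m$, and $(k-\ceil{\rho s})_+$ copies of $x+y=s$ for $s\ge1$. As $\ceil{\rho x}+\ceil{\rho y}\ge\ceil{\rho(x+y)}$, this is a $k$-cover of $\Gamma_n$. Its size is
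\[ F(\rho)=2\sum_{i=1}^m\ceil{\rho i}+\sum_{s=1}^{\floor{k/\rho}}(k-\ceil{\rho s}). \]
In terms of integer points,
\begin{equation}\label{eq:count}
F(\rho)=2\,\#\{(x,t):1\le x\le m,\ 0\le t<\rho x\}+\#\{(x,t):x\ge1,\ \rho x\le t<k\}.
\end{equation}
Counting these points for each $t$ separately, with $L=1/\rho$, gives
\[ F(\rho)=km+\sum_{t=0}^{k-1}\bigl|m-\floor{tL}\bigr|+2\sum_{t\ge k}(m-\floor{tL})_+ . \]
The last sum vanishes for $L\ge m/k$, and the first is nonincreasing for $L\le m/k$. Hence
\[ \cov(\Gamma_n)\le\min_{\rho>0}F(\rho)=f(m,k). \]

For the lower bounds, consider a $k$-cover with $N$ lines of a corner grid in $[0,\infty)^2$. Number the columns and rows $0,\dots,m$ in increasing order, and refer to a point by its pair of indices. Let $a_x$ and $b_y$ be the multiplicities of column $x$ and row $y$ in the cover, so that $a_0=b_0=0$. By discarding surplus lines we may assume $a_x,b_y\le k$. Sums over rows or columns always stop at $m$.

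Call a line \emph{slanted} if it is parallel to neither axis. A nonzero point $(x,y)$ lies on at least $k-a_x-b_y$ slanted lines of the cover. A \emph{path} of length $S$ is the set of nonzero points visited by a walk in the grid that starts at the origin and makes $S$ unit steps, each rightwards or upwards. Its \emph{value} is
\[ \val(\Pi)=\sum_xa_x+\sum_yb_y+\sum_{(x,y)\in\Pi}(k-a_x-b_y). \]
Double counting gives the following principle.
\begin{equation}\label{eq:principle}
\parbox{0.85\textwidth}{If every slanted line of the cover has at most $j$ incidences in total with the paths $\Pi_1,\dots,\Pi_j$, then $\val(\Pi_1)+\dots+\val(\Pi_j)\le jN$.}
\end{equation}
A line of negative slope meets each path at most once, so only lines of positive slope need attention.

For $1\le x\le m$ and $0\le S-x\le m$, the \emph{hook} $V_x$ is the path that runs along the axis to $(x,0)$ and then up to $(x,S-x)$. Symmetrically, $H_y$ runs to $(0,y)$ and then to $(S-y,y)$. A slanted line meets the boundary of an axis-parallel rectangle at most twice. This is a well-known device for covers by slanted lines; see, for example,~\cite{BFM}. If $x+y>S$, then $V_x$ and $H_y$ are disjoint subsets of the boundary of the rectangle with opposite corners $(0,0)$ and $(x,y)$. Therefore
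\begin{equation}\label{eq:pair}
\val(V_x)+\val(H_y)\le2N\qquad\text{whenever }x+y>S.
\end{equation}

To compare the cover with the construction, take $S=\floor{k/\rho}$. A path $\Pi$ of this length has one point with $x+y=s$ for each $1\le s\le S$, so
\begin{equation}\label{eq:path}
\val(\Pi)-F(\rho)=\sum_t\bigl(a_t+b_t-2\ceil{\rho t}\bigr)+\sum_{(x,y)\in\Pi}\bigl(\ceil{\rho(x+y)}-a_x-b_y\bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:hook}
\val(V_x)-F(\rho)=\sum_{t>x}(a_t-\ceil{\rho t})+\sum_{t>S-x}(b_t-\ceil{\rho t})+\sum_{t=1}^{S-x}\bigl(\ceil{\rho t+\rho x-a_x}-\ceil{\rho t}\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Let $\rho$ be the minimum of $\max\{\min\{a_x,b_x\}/x,\ k/(m+x)\}$ over $1\le x\le m$. Fix an $x$ attaining it, and assume by symmetry that $a_x\le b_x$. Then $a_x\le\rho x$, and $S=\floor{k/\rho}$ satisfies $x\le S\le m+x$. If $t>x$ or $t>S-x$, then $k/(m+t)<\rho$, so the minimality of $\rho$ gives $a_t,b_t\ge\ceil{\rho t}$. All three sums in~\eqref{eq:hook} are thus nonnegative. By~\eqref{eq:principle} with $j=1$, we get $N\ge\val(V_x)\ge F(\rho)\ge f(m,k)$.
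\end{proof}

\section{Explicit bounds}\label{sec:explicit}

We prove Theorem~\ref{thm:explicit} by averaging over a random rectangle. Set
\[ \Psi^S_i(a,b)=\sum_{t>i}a_t+\sum_{t>S-i}b_t-(S-i)a_i . \]
Then $\val(V_x)=kS+\Psi_x^S(a,b)$ and $\val(H_y)=kS+\Psi^S_y(b,a)$. The same expression appears in a second inequality, which uses the integrality of the multiplicities. As in~\cite{BCH}, we count the lines whose multiplicity exceeds a given threshold: let $A_t=\#\{x:a_x>t\}$ and $B_t=\#\{y:b_y>t\}$.

\begin{lem}\label{lem:level}
If $1\le i,j\le k-1$ and $i+j\ge k$, then
\[ 2N\ge(4k-i-j)m+\Psi_i^{k-1}(A,B)+\Psi_j^{k-1}(B,A). \]
\end{lem}

\begin{proof}
Let $x$ and $y$ be the largest indices with $a_x\le i$ and $b_y\le j$. For each $1\le t\le m$, place a charge $(k-i-b_t)_+$ on $(x,t)$, and, if $a_t\le i$, a charge $k-a_t$ on $(t,0)$. Define a second family of charges symmetrically, using $j$ and $y$. No charge exceeds the number of slanted lines through its point.

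A positive charge $k-i-b_t$ forces $b_t<j$, and so $t\le y$. If $x,y\ge1$, all positive charges therefore lie on the boundary of the rectangle with corners $(0,0)$ and $(x,y)$. Only $(x,y)$ can carry two of them, and then their sum is $2k-i-j-a_x-b_y\le k-a_x-b_y$. If $x=0$ or $y=0$, all positive charges lie on one axis, with at most two at each point. In either case the total charge is at most $2(N-\sum a_t-\sum b_t)$.

Adding $\sum a_t+\sum b_t$ to the charges of the first family gives
\[ k(m-A_i)+\sum_{t:\,a_t>i}a_t+\sum_{t=1}^m\max\{b_t,k-i\}. \]
The two sums equal $(i+1)A_i+\sum_{t>i}A_t$ and $(k-i)m+\sum_{t\ge k-i}B_t$, so the whole expression is $(2k-i)m+\Psi_i^{k-1}(A,B)$. The second family is symmetric.
\end{proof}

\begin{lem}\label{lem:random}
Let $q,r$ be integers with $r/2\le q\le r-1$ and $q(q-1)\le\binom r2$. There are identically distributed random variables $\tau,\tau'\in\{r-q,\dots,q\}$ with $\tau+\tau'\ge r$ such that
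\[ \lambda_t:=\PP(\tau<t)+\PP(\tau\ge r-t)-(r-1-t)\PP(\tau=t)=
\begin{cases}0&t<q,\\ q+1-\binom r2/q&t=q,\\ 2&t>q.\end{cases} \]
\end{lem}

\begin{proof}
For $r-q\le t\le q$, let
\[ w_t=\frac{\binom r2-(r-t)(r-t-1)}{t(r-t)}\ge0, \]
and note that $w_t+w_{r-t}=2$. Put $p_t=w_t/(r-1-t)$ for $r-q\le t<q$, and $p_q=w_{r-q}$. For $r-q\le t<q$ and $s=r-1-t$, the definition gives $(t+1)sw_{t+1}-t(s+1)w_t=2s$. Dividing by $ts$, we find
\[ w_{t+1}-w_t=\frac{w_t}s+\frac{2-w_{t+1}}t=p_t+p_{r-1-t}. \]
Summing over $t$ yields $2-2p_q=2\sum_{t<q}p_t$. So $(p_t)$ is a probability distribution, which we take as the law of $\tau$. By induction from $t=r-q$, the same recurrence gives $w_t=\PP(\tau<t)+\PP(\tau\ge r-t)$. Thus $\lambda_t=0$ for $r-q\le t<q$, and $\lambda_q=2-(r-q)p_q$ has the stated value. The other values of $\lambda_t$ are immediate.

For $r/2<t\le q$ we have $p_t\ge p_{r-t}$. Indeed, $w_t/(r-1-t)$ is nondecreasing in $t$, and $p_q=w_{r-q}\ge p_{r-q}$. It follows that $\tau$ stochastically dominates $r-\tau$, which gives the coupling.
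\end{proof}

Comparing coefficients, we see that any finitely supported sequences $a,b$ satisfy
\begin{equation}\label{eq:avg}
\EE\bigl[\Psi_\tau^{r-1}(a,b)+\Psi_{\tau'}^{r-1}(b,a)\bigr]=\sum_t\lambda_t(a_t+b_t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
(a) First take $r=k$, and let $q$ be the largest integer with $q(q-1)\le\binom k2$. Then $k/2\le q\le k-1$, and all $\lambda_t$ are nonnegative. Lemma~\ref{lem:level} and~\eqref{eq:avg} give $N\ge(2k-\EE\tau)m$. Summing the definition of $\lambda_t$ over $0\le t\le k-1$ shows that
\[ \EE\tau=\sum_{t=0}^{k-1}\lambda_t=2k-q-1-\frac{k(k-1)}{2q}. \]
Hence $N\ge c_km$.

Next we show $N\ge\varphi_mk$. For $m=1$ this reads $N\ge3k/2$, which holds because the three nonzero points are not collinear. For $m\ge2$, let $T$ be least with $\binom{T+1}2\ge m(m+1)$. Then $m+1\le T\le2m-1$ and $\binom T2\ge m(m-1)$. So Lemma~\ref{lem:random} applies with $q=m$ and either $r\in\{T,T+1\}$. From~\eqref{eq:pair} with $S=r-1$ and~\eqref{eq:avg},
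\[ N\ge k(r-1)+\Bigl(m(m+1)-\binom r2\Bigr)\frac{a_m+b_m}{2m}. \]
Average the inequalities for $r=T$ and $r=T+1$ with weights $1-z$ and $z$, where $z=m(m+1)/T-(T-1)/2\in[0,1]$. The last term cancels, leaving $N\ge k(T-1+z)\ge\varphi_mk$.

(b), (c) A minimising $q$ is at most $k-1$, and so $km+\sum_{t=0}^{k-1}|m-tm/q|=c_km$. Taking $L=m/q$ gives $f(m,k)\le c_km+k$, with no rounding error if $q\mid m$. Likewise, a minimising $T$ gives $F(k/T)\le\varphi_mk+2m$, with no rounding error if $T\mid k$. Part (a) supplies the matching lower bounds.
\end{proof}

\section{Large square grids}\label{sec:large}

Suppose that Theorem~\ref{thm:main} is false. Then there is a sequence of corner grids and $k$-covers with $m,k\to\infty$ and $N<f(m,k)$. We fix such a sequence for this section, suppress its index, and pass to subsequences freely. Unless stated otherwise, limits are taken along this sequence. Write $\sigma=\sqrt2$ and $J=(\sigma-1,1]$.

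The proof of Theorem~\ref{thm:negative} found one hook of value at least $F(\rho)$. To use~\eqref{eq:pair}, we need two. We first show that, at any suitable scale, the deviations of $a_x$ and $b_x$ from $\rho x$ follow a common linear function. We then find a nearby slope $p/q$ with $q=o(m)$. The deviations from this slope are multiples of $1/q$, which forces the linear function to vanish and produces the two hooks.

\subsection{Rigidity of small covers}

A \emph{scaling} is a sequence of pairs $(\rho,R)$ of positive numbers with $\rho m/k\to1/\sigma$. We take $S=\floor{k/\rho}$, so that $S/m\to\sigma$. Define
\[ \alpha_x=\frac mR(a_x-\rho x),\qquad P_x=\frac1R\sum_{t>x}(a_t-\ceil{\rho t}),\qquad D(I,z)=\frac1R\sum_{t\in I\cap\mathbb Z}\bigl(\ceil{\rho t+zR/m}-\ceil{\rho t}\bigr), \]
and define $\beta_x$ and $Q_x$ from $b$ as $\alpha_x$ and $P_x$ are defined from $a$. Since $a_t=\ceil{\rho t+\alpha_tR/m}$,
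\begin{equation}\label{eq:mono}
\alpha_t\ge z\text{ for all }t\in(x,x']\quad\Longrightarrow\quad P_x-P_{x'}\ge D((x,x'],z).
\end{equation}

\begin{mydef}
A scaling is \emph{admissible} if the following hold for $G=\mathbb R$ or for $G=\mathbb Z$.
\begin{enumerate}
\item[(A1)] All $\alpha_x$ and $\beta_x$ lie in $G$, and $D(I,z)=z|I|/m+o(1+|z|)$ uniformly over $z\in G$ and intervals $I\subseteq[0,m]$.
\item[(A2)] For some fixed positive integer $C$, we have $\alpha_x,\beta_x\ge-C$ for all $x>2m/3$, and $P_{2m/3},Q_{2m/3}\le C$.
\end{enumerate}
\end{mydef}

\begin{prop}\label{prop:rigid}
For every admissible scaling there are a subsequence and a real number $\delta$ such that $F(\rho)-N=o(R)$ and, for every $\xi\in J$:
\begin{enumerate}
\item[(a)] whenever $x/m\to\xi$, we have $\liminf\alpha_x\ge\delta\xi$ and $P_x\to\delta(1-\xi^2)/2$;
\item[(b)] there are integers $x$ with $x/m\to\xi$ and $\alpha_x\to\delta\xi$.
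\end{enumerate}
The same holds for $\beta_x$ and $Q_x$, with the same $\delta$.
\end{prop}

\begin{proof}
Let $e(\Pi)=(\val(\Pi)-F(\rho))/R$. By~\eqref{eq:hook} and~\eqref{eq:pair},
\begin{gather}
e(V_x)=P_x+Q_{S-x}+D((0,S-x],-\alpha_x),\label{eq:e}\\
e(V_x)+e(H_y)\le-2(F(\rho)-N)/R\le0\qquad\text{if }x+y>S.\label{eq:epair}
\end{gather}
Each statement below has a mirror image, with rows and columns exchanged, which we also use.

\medskip\noindent\emph{Step 1: a uniform lower bound.} We claim that, for some constant $C'$, eventually
\begin{equation}\label{eq:lower}
\beta_y\ge-C'(1+|\alpha_x|)\qquad\text{whenever }x>2m/3\text{ and }y>S-x.
\end{equation}
Given $x$, choose $y>S-x$ with $\beta_y=-\Theta$ minimal. We may assume $\Theta>C$. Then $0.41m<S-x<y\le2m/3$ and $S-y>0.74m$. By~\eqref{eq:mono}, (A1) and (A2), both $P_x$ and $P_{S-y}$ are at least $-O(1)$, while $Q_y$ and $Q_{S-x}$ are at least $-0.3\Theta-O(1)$. Also $D((0,S-y],\Theta)\ge0.7\Theta-O(1)$. So~\eqref{eq:epair} gives $0.1\Theta\le O(1+|\alpha_x|)$, as claimed.

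\medskip\noindent\emph{Step 2: passing to the limit.} Pass to a subsequence on which $\min_{x/m\in U}\alpha_x$ has a limit $z_U\in[-\infty,\infty]$ for each rational open interval $U$ meeting $[0,1]$. Put $\alpha(\xi)=\sup_{U\ni\xi}z_U$. This is the usual construction of a $\Gamma$-limit in the calculus of variations. The function $\alpha$ is lower semicontinuous. If $x/m\to\xi$ then $\liminf\alpha_x\ge\alpha(\xi)$, and a diagonal choice gives $x/m\to\xi$ with $\alpha_x\to\alpha(\xi)$. We say that such $x$ \emph{realise} $\alpha(\xi)$. Define $\beta$ in the same way.

Consider the signed measures with mass $(a_t-\ceil{\rho t})/R$ at $t/m$. Where the $\alpha_t$ are uniformly bounded below, (A1) shows that the negative mass of an interval of length $\varepsilon$ is $O(\varepsilon)+o(1)$. By (A2), the measures therefore have bounded total variation on $(2/3,1]$. By~\eqref{eq:mono} and (A1), any weak limit dominates $z_U\,d\xi$ on $U\cap(2/3,1]$ for every $U$, and so it dominates $\alpha\,d\xi$ on $(2/3,1]$. Hence $\alpha$, and similarly $\beta$, is integrable on $(2/3,1]$.

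Now let $x$ and $y$ realise finite values $\alpha(\xi)$ and $\beta(\eta)$, with $\xi,\eta$ as close to $1$ as we wish. By~\eqref{eq:lower}, the $\beta_t$ with $t>S-x$ and the $\alpha_t$ with $t>S-y$ are uniformly bounded below. All six terms of $e(V_x)+e(H_y)$ are then bounded below, so by~\eqref{eq:epair} they are bounded. The previous paragraph thus applies on every compact subset of $J$. Along a subsequence, the measures for $a$ and $b$ converge vaguely on $J$ to locally finite signed measures
\[ \mu=\alpha\,d\xi+\mu_0,\qquad\nu=\beta\,d\xi+\nu_0,\qquad\text{where }\mu_0,\nu_0\ge0. \]
Let $P(\xi)=\mu((\xi,1])$ and $Q(\xi)=\nu((\xi,1])$. If $x/m\to\xi\in J$, the bound on negative mass gives $\liminf P_x\ge P(\xi)$, and $P_x\to P(\xi)$ unless $\mu$ has an atom at $\xi$.

We may assume $(F(\rho)-N)/R\to\gamma\in[0,\infty]$. For $\xi,\eta\in(\sigma-1,1)$, set
\[ V(\xi)=P(\xi)+Q(\sigma-\xi)-(\sigma-\xi)\alpha(\xi),\qquad H(\eta)=Q(\eta)+P(\sigma-\eta)-(\sigma-\eta)\beta(\eta). \]
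Applying~\eqref{eq:epair} to realising sequences, we obtain
\begin{equation}\label{eq:limit}
V(\xi)+H(\eta)\le-2\gamma\qquad\text{whenever }\xi+\eta>\sigma.
\end{equation}

We also need integrability near $\sigma-1$. By~\eqref{eq:lower}, we have $\beta(\eta)\ge-C'(1+|\alpha(\frac{1+\sigma-\eta}2)|)$ on $J$. So the negative parts of $\beta$ and $\alpha$ are integrable on $J$, and $P$ and $Q$ are bounded below. Fixing $\xi>0.8$ with $\alpha(\xi)$ finite in~\eqref{eq:limit} gives $P(\sigma-\eta)\le O(1)+|\beta(\eta)|$ for $\eta>0.8$. Hence $P$, and similarly $Q$, is integrable on $J$.

\medskip\noindent\emph{Step 3: averaging.} We use a continuous version of Lemma~\ref{lem:random}. On $[\sigma-1,1]$, let
\[ g(t)=\frac{1-(\sigma-t)^2}{t(\sigma-t)^2}\ge0,\qquad w(t)=(\sigma-t)g(t). \]
With $s=\sigma-t$, and using $\sigma^2=2$, one computes
\[ w'(t)=g(t)+g(s)=\frac{\sigma(1-ts)}{t^2s^2},\qquad g(t)-g(s)=\frac{(t-s)(1+ts)}{t^2s^2}. \]
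Moreover $w(\sigma-1)=0$ and $w(1)=2$. By the first identity, $g$ is the density of a random variable $X$, and $w(t)=\PP(X<t)+\PP(\sigma-X<t)$. By the second, $\PP(X<\xi)<\PP(X>\sigma-\xi)$ for $\sigma-1<\xi<1$. Let $\chi$ be the decreasing homeomorphism of $(\sigma-1,1)$ defined by $\PP(X>\chi(\xi))=\PP(X<\xi)$. Then $\chi(X)$ also has density $g$, and $\xi+\chi(\xi)>\sigma$.

By Fubini's theorem and Step 2, $\EE[P(X)+P(\sigma-\chi(X))]=\int_Jw\,d\mu$ is finite. Consequently $\EE[(\sigma-X)\alpha(X)]=\int_Jw\alpha\,d\xi$ is finite too. Therefore
\[ -2\gamma\ge\EE\bigl[V(X)+H(\chi(X))\bigr]=\int_Jw\,d\mu_0+\int_Jw\,d\nu_0\ge0. \]
As $w>0$ on $J$, we conclude that $\gamma=0$, that $\mu_0=\nu_0=0$, and that $V(\xi)+H(\chi(\xi))=0$ for all $\xi$ in a set $E$ of full measure. In particular, $P$ and $Q$ are continuous.

Every point of $(\sigma-1,1)$ has a neighbourhood in which all $\xi,\xi'$ satisfy $\xi'+\chi(\xi)>\sigma$. If also $\xi\in E$, then~\eqref{eq:limit} gives $V(\xi')\le V(\xi)$. So $V$ equals a constant $c$ on $E$, and is at most $c$ everywhere. Since $V$ is upper semicontinuous, $V\equiv c$. Likewise $H\le-c$ by~\eqref{eq:limit}, with equality on the dense set $\chi(E)$, so $H\equiv-c$. These identities show that $\alpha$ and $\beta$ are continuous on $(\sigma-1,1)$, and then that they are continuously differentiable. Differentiating $H\equiv-c$ at $\eta=\sigma-\xi$ gives
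\begin{equation}\label{eq:ode}
\xi\,\beta'(\sigma-\xi)=\alpha(\xi),\qquad\text{and symmetrically}\qquad(\sigma-\xi)\,\alpha'(\xi)=\beta(\sigma-\xi).
\end{equation}

\medskip\noindent\emph{Step 4: a path with two turns.} Take $\xi,\eta\in(\sigma-1,1)$ with $d=\sigma-\xi-\eta>0$, and choose $\xi'\in(\sigma-\eta,1)$ and $\eta'\in(\sigma-\xi,1)$. Let $x,x',y,y'$ realise $\alpha(\xi),\alpha(\xi'),\beta(\eta),\beta(\eta')$. Eventually $x<S-y<x'$ and $y<S-x<y'$. Let $Z$ be the path that follows $V_x$ as far as $(x,y)$ and then runs right to $(S-y,y)$. We claim that
\begin{equation}\label{eq:four}
\val(Z)+\val(V_{x'})+2\val(H_{y'})\le4N.
\end{equation}
By~\eqref{eq:principle}, it suffices to consider a line $\ell$ of positive slope. Suppose first that $\ell$ misses the last leg $\{(t,y):x<t\le S-y\}$ of $Z$. Then $\ell\cap Z\subseteq V_x$, and $\ell$ has at most two incidences with each of the pairs $(V_x,H_{y'})$ and $(V_{x'},H_{y'})$.

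Suppose instead that $\ell$ contains a point of the last leg. The vertical leg of $V_{x'}$ lies below and to the right of that point, and the horizontal leg of $H_{y'}$ lies above and to its left. So $\ell$ misses both. It meets each of the last two legs of $Z$ at most once. It also contains at most one grid point on the axes, and that point contributes at most two incidences. This proves~\eqref{eq:four}.

Since $e(V_x),e(V_{x'})\to c$ and $e(H_{y'})\to-c$, it follows that $\limsup(e(Z)-e(V_x))\le0$. In~\eqref{eq:path}, after division by $R$, the part of $Z$ beyond $(x,y)$ contributes
\[ -(P_x-P_{S-y})+D((x,S-y],-\beta_y)\longrightarrow-\int_\xi^{\xi+d}\alpha(t)\,dt-d\,\beta(\eta). \]
The part of $V_x$ beyond $(x,y)$ contributes the mirror image of this. Thus
\[ \int_0^d\bigl(\beta(\eta+s)-\beta(\eta)\bigr)\,ds\le\int_0^d\bigl(\alpha(\xi+s)-\alpha(\xi)\bigr)\,ds. \]
Dividing by $d^2$ and letting $\eta\uparrow\sigma-\xi$ gives $\beta'(\sigma-\xi)\le\alpha'(\xi)$. By symmetry, equality holds. Now~\eqref{eq:ode} yields $\xi\alpha'(\xi)=\alpha(\xi)$, and then $\alpha(\xi)=\beta(\xi)=\delta\xi$ on $(\sigma-1,1)$ for some $\delta$. Substituting into $V$ shows that $c=0$.

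\medskip\noindent\emph{Step 5: the endpoint.} It remains to show that $\alpha(1)=\delta$. By (A2) and semicontinuity, $-C\le\alpha(1)\le\delta$. Let $x$ realise $\alpha(1)$. By~\eqref{eq:lower}, the $\beta_t$ with $t>S-x$ are uniformly bounded below, so $\liminf Q_{S-x}\ge\int_J\delta t\,dt=(\sigma-1)\delta$. Hence $\liminf e(V_x)\ge(\sigma-1)(\delta-\alpha(1))$ by~\eqref{eq:e}. If $y$ realises $\beta(0.9)$, then $e(H_y)\to0$, and~\eqref{eq:epair} gives $\alpha(1)\ge\delta$.
\end{proof}

\subsection{Nearly optimal slopes}

The next lemma concerns only the function $F$. We use two classical facts about a planar lattice of covolume $\Delta$; see~\cite{Cas}. First, it has a \emph{reduced basis} $v_1,v_2$, which satisfies $|v_1||v_2|\le2\Delta/\sqrt3$. Second, by Minkowski's theorem, every closed rectangle of area $4\Delta$ centred at the origin contains a nonzero lattice point.

\begin{lem}\label{lem:rational}
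Suppose that $m,k\to\infty$, that $\rho m/k\to1/\sigma$, and that $F(\rho)\le f(m,k)+O(1)$. Then, along a subsequence, there are coprime integers $p,q$ with $1\le q=o(m)$ and $|p-\rho q|=O(1/m)$.
\end{lem}

\begin{proof}
Suppose not, and consider the lattices $\{(x/m,\ m(t-\rho x)):x,t\in\mathbb Z\}$ of covolume $1$. No subsequence contains nonzero vectors whose first coordinates tend to $0$ and whose second coordinates stay bounded. In particular the shortest vectors have lengths bounded away from $0$, so along a subsequence reduced bases converge. Their limit spans a lattice $\Lambda$ of covolume $1$ with no nonzero vector on the vertical axis.

Let $\omega=2\cdot\mathbf 1_{(0,1]}-\mathbf 1_{(0,\sigma]}$. For a primitive vector $u=(\varepsilon,\theta)\in\Lambda$ with $\varepsilon>0$ and $\theta\neq0$, define
\[ W(u)=\sum_{\substack{(\xi,\zeta)\in\Lambda\\0\le\zeta<\theta\xi/\varepsilon}}\omega(\xi)\quad\text{if }\theta>0,\qquad
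W(u)=-\sum_{\substack{(\xi,\zeta)\in\Lambda\\ \theta\xi/\varepsilon\le\zeta<0}}\omega(\xi)\quad\text{if }\theta<0. \]
Through the converging bases, a fixed $u$ corresponds to integer pairs $(x,t)=(q,p)$. We claim that eventually $F(p/q)-F(\rho)=W(u)+O_\Lambda(1)$. Indeed, by~\eqref{eq:count} the difference is a weighted count of the integer points between the rays of slopes $\rho$ and $p/q$. The conditions $x\le m$ and $t<k$ become $\xi\le1$ and $\xi<\sigma+o(1)$. Multiples of $u$ correspond exactly to multiples of $(q,p)$. So the two counts can differ only at points of $\Lambda$ with $\xi\in\{1,\sigma\}$, or with $\zeta=0$ and $0<\xi\le\sigma$. There are $O_\Lambda(1)$ such points.

Since $F(p/q)\ge f(m,k)$, it follows that $W(u)$ is bounded below independently of $u$. We shall contradict this. From now on $\Lambda$ is fixed, and limits refer to a sequence of vectors $u$.

Let $\kappa$ be the lower limit of $|\xi\zeta|$ over nonzero $(\xi,\zeta)\in\Lambda$ as $\xi\to0$. Minkowski's theorem gives $\kappa\le1$. Choose primitive vectors $u=(\varepsilon,\theta)$ with $\varepsilon\downarrow0$ and $\varepsilon|\theta|\to\kappa$. As $\Lambda$ is discrete, $|\theta|\to\infty$. Complete $u$ to a basis with $u'=(\varepsilon',\theta')$, where $\theta\varepsilon'-\varepsilon\theta'=1$.

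The lattice points on the line $\theta\xi-\varepsilon\zeta=j$ form the set $ju'+\mathbb Zu$, so their first coordinates have spacing $\varepsilon$. If $\theta>0$, the sum $W(u)$ involves the lines $j\ge1$, each for $\xi\ge j/\theta$. If $\theta<0$, it involves the lines $j\le0$, each for $\xi>j/\theta$. Put
\[ \Omega(t)=\int_t^\infty\omega=2(1-t)_+-(\sigma-t)_+\qquad(t\ge0). \]
The sum of $\omega$ along line $j$ is $\Omega(j/\theta)/\varepsilon+O(1)$, and only $O(|\theta|)$ lines contribute. Since $\int_0^\infty\Omega=1-\sigma^2/2=0$, the trapezoidal rule gives $\sum_{j\ge1}\Omega(j/|\theta|)=-\Omega(0)/2+o(1)$. For either sign of $\theta$, then,
\[ W(u)=-\frac{2-\sigma+o(1)}{2\varepsilon}+\mathcal E, \]
where $\mathcal E=O(|\theta|)$ is the total rounding error. It suffices to show that $\mathcal E=o(1/\varepsilon)$, since then $W(u)\to-\infty$. This is clear if $\kappa=0$, so assume $\kappa>0$.

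Let $\psi(t)=t-\floor t-\frac12$. The number of points on line $j$ with $\xi_1<\xi\le\xi_2$ is
\[ \frac{\xi_2-\xi_1}\varepsilon-\psi\Bigl(\frac{\xi_2-j\varepsilon'}\varepsilon\Bigr)+\psi\Bigl(\frac{\xi_1-j\varepsilon'}\varepsilon\Bigr). \]
We use this with $\xi_1=j/\theta$ and $\xi_2\in\{1,\sigma\}$, noting that $(j/\theta-j\varepsilon')/\varepsilon=-j\theta'/\theta$. Up to $O_\Lambda(1)$, coming from points with $\zeta=0$, the error $\mathcal E$ consists of boundedly many sums $\pm\sum_j\psi(\lambda_0-j\lambda)$. Each runs over $O(|\theta|)$ consecutive integers and has $\lambda\in\{\varepsilon'/\varepsilon,\ \theta'/\theta\}$.

Fix an integer $r\ge1$. Let $i$ be an integer nearest to $r\lambda$, put $\|r\lambda\|=|r\lambda-i|$, and let $(\xi,\zeta)=ru'-iu$, so that $\theta\xi-\varepsilon\zeta=r$.
\begin{itemize}
\item If $\lambda=\varepsilon'/\varepsilon$, then $|\xi|=\varepsilon\|r\lambda\|$ and $|\zeta|\le(r+\varepsilon|\theta|)/\varepsilon$.
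\item If $\lambda=\theta'/\theta$, then $|\zeta|=|\theta|\,\|r\lambda\|$ and $|\xi|\le(r+\varepsilon|\theta|)/|\theta|$.
\end{itemize}
In both cases $\xi\to0$, and hence $\kappa-o(1)\le|\xi\zeta|\le(r+2)\|r\lambda\|$. So for each fixed $r\ne0$, the sums $\sum_j\exp(2\pi\mathrm i\,rj\lambda)$ over intervals are uniformly bounded. As in Weyl's criterion, we now bound $\psi$ above and below by trigonometric polynomials whose means are arbitrarily close to $0$. This gives $\mathcal E=o(|\theta|)=o(1/\varepsilon)$.
\end{proof}

\subsection{The exact bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Proposition~\ref{prop:rigid} to our sequence of covers at three scales. Let
\[ \rho_*=\min_{2m/3<x\le m}\frac{\min\{a_x,b_x\}}x . \]

\noindent\emph{The coarse scale.} We first show that $\rho_*m/k\to1/\sigma$. The scaling $(\rho,R)=(k/(\sigma m),km)$ is admissible with $G=\mathbb R$, because $0\le a_x,b_x\le k$ and each summand in $D(I,z)$ is $zk+O(1)$. Let $\delta$ be given by Proposition~\ref{prop:rigid}, and choose $x$ and $y$ as in its part (b) for $\xi=0.9$. By~\eqref{eq:e}, both $V_x$ and $H_y$ have value $F(\rho)+o(km)=N+o(km)$.

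Now change their length to $\floor{\sigma'm}$, where $\sigma'$ is fixed and close to $\sigma$. By the proposition, each value changes by
\[ km\int_\sigma^{\sigma'}\bigl(1-(1/\sigma+\delta)s\bigr)\,ds+o(km). \]
By~\eqref{eq:pair}, this integral is nonpositive for $\sigma'$ on either side of $\sigma$. So the integrand vanishes at $s=\sigma$, which means that $\delta=0$. It follows that $\min_{x>2m/3}\min\{\alpha_x,\beta_x\}\to0$, and so $\rho_*m/k\to1/\sigma$.

\medskip\noindent\emph{The intermediate scale.} Put
\[ R_*=F(\rho_*)-N+\sum_{x>2m/3}\bigl(a_x-\ceil{\rho_*x}\bigr)+\sum_{x>2m/3}\bigl(b_x-\ceil{\rho_*x}\bigr). \]
All the summands are nonnegative, and $F(\rho_*)-N\ge1$. We claim that, along a subsequence, there are coprime integers $p,q$ with
\begin{equation}\label{eq:res}
1\le q=o(m),\qquad|p-\rho_*q|=O(1/m),\qquad R_*=O(m/q).
\end{equation}
If $R_*$ is bounded on a subsequence, this is Lemma~\ref{lem:rational}. So assume $R_*\to\infty$, and let
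\[ K=\min_{(q,p)\in\mathbb Z^2\setminus\{0\}}\bigl(|q|R_*/m+m|p-\rho_*q|\bigr). \]
If $K$ is bounded on a subsequence, a minimising pair with $q\ge0$ satisfies~\eqref{eq:res}.

It remains to exclude $K\to\infty$. The lattice $\{(x/m,\ m(t-\rho_*x)/R_*):x,t\in\mathbb Z\}$ has covolume $1/R_*$, and its nonzero vectors have length at least $K/(2R_*)$. A reduced basis therefore spans a parallelogram of diameter $O(1/K)=o(1)$. For the scaling $(\rho_*,R_*)$, the quantity $R_*|D(I,z)|$ counts the points of this lattice in a rectangle with sides $|I|/m$ and $|z|$. Comparing with the area gives (A1) with $G=\mathbb R$, and (A2) holds with $C=1$.

So Proposition~\ref{prop:rigid} applies. By the choice of $\rho_*$, some $x>2m/3$ has $\alpha_x=0$ or $\beta_x=0$, and hence $\delta\le0$. But then
\[ 1=\frac{F(\rho_*)-N}{R_*}+P_{2m/3}+Q_{2m/3}\longrightarrow\frac59\,\delta\le0, \]
which is absurd. This proves~\eqref{eq:res}.

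\medskip\noindent\emph{The arithmetic scale.} Finally, take $(\rho,R)=(p/q,\ m/q)$. This is a scaling, since $|\rho-\rho_*|m=O(1)$. The numbers $\alpha_x=qa_x-px$ and $\beta_x=qb_x-px$ are integers. For $z\in\mathbb Z$, the terms $\ceil{(pt+z)/q}-\ceil{pt/q}$ never have opposite signs, and as $p$ and $q$ are coprime, any $q$ consecutive ones sum to $z$. Since $q=o(m)$, this gives (A1) with $G=\mathbb Z$.

By~\eqref{eq:res}, there is a fixed integer $C$ with $|\rho_*x-\rho x|\le C/q$ for all $x\le m$. Hence $\alpha_x,\beta_x\ge-C$ for $x>2m/3$, and
\[ P_{2m/3},\,Q_{2m/3}\le R_*/R+D((2m/3,m],C)=O(1). \]
So this scaling is admissible as well.

In Proposition~\ref{prop:rigid}(b), the number $\delta\xi$ is now a limit of integers for every $\xi\in J$, which forces $\delta=0$. By integrality and the compactness of $[1/2,1]\subset J$, we eventually have $\alpha_t,\beta_t\ge0$ for all $t\ge m/2$. We also eventually have $\alpha_x=\beta_y=0$ for some $x,y=(0.9+o(1))m$. Since $S-x$ and $S-y$ exceed $m/2$, equation~\eqref{eq:hook} shows that $V_x$ and $H_y$ both have value at least $F(\rho)$. As $x+y>S$, inequality~\eqref{eq:pair} gives $N\ge F(\rho)\ge f(m,k)$, a contradiction.
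\end{proof}

\section{Other grids}\label{sec:other}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
(a) Following~\cite{BBDD}, we weight the nonzero points so that every line avoiding the origin has weight at most $1$. Then $\cov(\Gamma)$ is at least $k$ times the total weight. Let $u=1-1/\sqrt2$ and $t=\floor{un}$. Peel off the outer boundary of the grid $t$ times, and give weight $(1-u)/n$ to every nonzero point removed. In addition, give weight $u$ to every nonzero point on the axes.

An axis-parallel line avoiding the origin has weight at most $(1-u)+u=1$. A slanted line meets each of the $t$ boundaries at most twice, so its weight is at most $2u(1-u)+2u=1$. The total weight is
\[ \frac{1-u}n\cdot4t(n-t)+2un-O(1)=(4-2\sqrt2)n-O(1). \]

(b) If $m\ge(k-1)m'$, then $\cov(\Gamma)=km+m'$ by~\cite[Theorem~1.1]{BBDD}. Conversely, take a $k$-cover with $N=km+m'$ lines, and use the notation of Section~\ref{sec:frame}. Suppose that $z\ge1$ of the rows $1,\dots,m'$ have multiplicity $0$, and let $y$ be the highest of them. Count incidences of slanted lines with the bottom, top and left sides of the rectangle with corners $(0,0)$ and $(m,y)$. This gives
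\[ 2\Bigl(N-\sum a_t-\sum b_t\Bigr)\ge2\Bigl(km-\sum a_t\Bigr)+kz. \]
Hence $N\ge km+(m'-z)+3z/2>N$, which is impossible.

So $b_1,\dots,b_{m'}\ge1$. The points $(x,0)$ require $km$ non-horizontal lines. Thus $b_1=\dots=b_{m'}=1$, and each of the other $km$ lines contains a point $(x,0)$ with $x\ge1$. Such a line has at most one point on the path that runs up to $(0,m')$ and then right to $(m,m')$. Each of the $m+m'$ points of this path needs $k-1$ of these lines. Therefore $km\ge(k-1)(m+m')$, that is, $m\ge(k-1)m'$.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have determined $\cov(\Gamma_n)$, and shown that the standard grid is extremal among corner grids, when $n$ and $k$ are both large and in the cases of Theorem~\ref{thm:explicit}(c). In the remaining cases we have proved this only up to the additive constant of Corollary~\ref{cor:all}.

\begin{ques}
Is $\cov(\Gamma)\ge f(m,k)$ for all $n,k\ge2$ and every $n\times n$ corner grid $\Gamma$?
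\end{ques}

A counterexample would have $\min\{n,k\}<n_0$ and, by Theorem~\ref{thm:negative}, would use a line of positive slope.

The corner hypothesis cannot be dropped from Theorem~\ref{thm:explicit}(a). For the grid $\{-2,\dots,2\}^2$, take the lines $x=\pm1$ and $y=\pm1$ six times each, $x=\pm2$ and $y=\pm2$ eight times each, $\pm x\pm y=1$ five times each, and $\pm x\pm y=2$ four times each. This is a $16$-cover with $92$ lines, whereas every $5\times5$ corner grid needs at least $16\varphi_4>93$. For an arbitrary position of the origin, our results place the optimal constant between $4-2\sqrt2$ and $\sqrt2$.

\begin{ques}
What is the largest $c$ such that all $n\times n$ grids satisfy $\cov(\Gamma)\ge(c-o(1))kn$ as $n,k\to\infty$?
\end{ques}

\end{document}
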